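\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
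\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Beauville's conjecture for covers of the Fargues-Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary morphism between finite covers of the Fargues-Fontaine curve, we prove that the direct image of a general vector bundle is semistable, and that it is stable when the target is a ramified cover. This is the full $p$-adic counterpart of a conjecture of Beauville on complex curves. The same method shows that the Hitchin map is surjective on the Higgs fields of any single semistable bundle.
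\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main result}$ $

The Fargues-Fontaine curve is not of finite type over a field, and yet a large part of the theory of projective curves applies to it. The classification of its vector bundles by Fargues and Fontaine \cite{FF} underlies both the geometric form of $p$-adic Hodge theory and the work of Fargues-Scholze \cite{FS} on the local Langlands correspondence. Much less is known about vector bundles on its ramified covers, which occur for instance as the spectral curves in the theory of Higgs bundles recently initiated by Fong \cite{Fong}.

This article is concerned with the stability of direct images under such covers. For a finite morphism $Z \to Y$ of smooth projective complex curves, Beauville \cite{Beauville} conjectured that the direct image of a general vector bundle on $Z$ is semistable if $Y$ has genus $1$ and stable if $Y$ has genus at least $2$. He verified this for \'etale morphisms, and when the degree of the morphism or the Euler characteristic of the bundle is small compared to the genus of $Y$. Coskun-Larson-Vogt \cite{CLV} proved it for a general morphism, and their survey \cite[Remark 6.7]{CLVsurvey} records the case of an arbitrary morphism as open. In positive characteristic, Mehta-Pauly \cite{MP} and Sun \cite{Sun} treated the Frobenius morphism. For covers of the Fargues-Fontaine curve, the only case of the question that we have found in the literature is the one where both curves are unramified covers, which is part of the classification in \cite{FF}. We answer it for all morphisms, ranks, and degrees.

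Fix an algebraically closed perfectoid field $C$ of characteristic $p$, and let $X$ be the associated Fargues-Fontaine curve over $\Q_p$. By a \emph{cover} of $X$ we mean a normal integral scheme $Y$ with a finite surjective map $\pi_Y : Y \to X$. The integer $\deg(\pi_{Y*}\Ocal_Y)$ plays the role of the Euler characteristic of $\Ocal_Y$. It is zero if $\pi_Y$ is unramified and negative otherwise, so the two kinds of covers correspond to the two cases in Beauville's conjecture. A vector bundle $\Vcal$ on a cover can be deformed by changing its gluing along the overlap of two affinoid charts. This gives a family $(\Vcal_\gamma)$ indexed by the unit group $\Gamma(\Vcal)$ of a $\Q_p$-Banach algebra, with $\Vcal_1 = \Vcal$. The family is complete, in the sense that its tangent space at every $\gamma$ surjects onto $\Ext^1(\Vcal_\gamma, \Vcal_\gamma)$.

\begin{theorem}\label{intro main}
Let $h : Z \to Y$ be a morphism of covers of $X$, and let $\Vcal$ be a nonzero vector bundle on $Z$. For every $\gamma$ in a dense open subset of $\Gamma(\Vcal)$, the following statements hold:
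\begin{enumerate}[label=(\roman*)]
\item $h_*\Vcal_\gamma$ is semistable.
\smallskip
\item $h_*\Vcal_\gamma$ is stable if $Y$ is ramified over $X$.
\end{enumerate}
In particular, $Z$ carries vector bundles of every rank and degree whose direct images have these properties.
\end{theorem}

The hypothesis in (ii) cannot be dropped, since a stable bundle on an unramified cover has coprime rank and degree. By contrast, the case $Z = Y$ of Theorem \ref{intro main} shows that a ramified cover carries stable bundles of every rank and degree. We stress that Theorem \ref{intro main} is an analogue of Beauville's conjecture and does not settle the conjecture for complex curves.

Our method also applies to singular, reducible, and nonreduced spectral curves. It then yields a statement about the period spaces $B_k := H^0(X, \Ocal(k)) = B^{\varphi = p^k}$ which does not mention vector bundles.

\begin{theorem}\label{intro hitchin}
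Let $A$ be a central simple $\Q_p$-algebra of dimension $n^2$, and let $k \geq 1$. Every polynomial $T^n + a_1T^{n-1} + \cdots + a_n$ with $a_i \in B_{ik}$ is the reduced characteristic polynomial of an element of $A \otimes_{\Q_p} B_k$.
\end{theorem}

Equivalently, each fiber of the Hitchin map for $\Ocal(k)$-twisted Higgs bundles of rank $n$ contains a Higgs field on each semistable bundle of rank $n$.

\subsection{Outline of the proof}$ $

We push all bundles forward to $X$ and compute their cohomology by two-term complexes of $\Q_p$-Banach spaces. This lets us differentiate a family of bundles in the ordinary sense. Where the Harder-Narasimhan polygon is locally constant, every first order deformation in the family preserves the Harder-Narasimhan filtration. This step is the classical one behind theorems of Grauert-M\"ulich type \cite{GM}. On $X$ it has a much stronger consequence than on a complex curve, because the global endomorphisms of a semistable bundle span all endomorphisms of its generic fiber. We deduce that after a general regluing by the units of a sheaf of algebras, the Harder-Narasimhan filtration is stable under that sheaf. This gives the semistability in Theorem \ref{intro main}, and also Theorem \ref{intro hitchin} after a suitable choice of degrees on the components of the spectral curve.

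Stability requires a second deformation argument. A generator of the function field of $Y$ acts on the semistable bundle $\pi_{Z*}\Vcal_\gamma$ through a tensor with coefficients in its endomorphism algebra. We show that for general $\gamma$ the span of these coefficients is normalized by the local endomorphisms of $\Vcal_\gamma$. A subbundle violating stability is preserved by this span, and the two facts together force $Y$ to be unramified.

\section{Preliminaries}

\subsection{The Fargues-Fontaine curve and its covers}$ $

Let $\varpi$ be a pseudouniformizer of $C$. The space $\mathcal{Y} := \Spa(W(\Ocal_C)) \setminus \{|p[\varpi]| = 0\}$ has a Frobenius automorphism $\varphi$. With $B := H^0(\mathcal{Y}, \Ocal_{\mathcal{Y}})$, the adic and schematic Fargues-Fontaine curves are
\[ \mathcal{X} := \mathcal{Y}/\varphi^{\Z} \qquad \text{and} \qquad X := \Proj \Big( \bigoplus_{k \geq 0} B^{\varphi = p^k} \Big). \]
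We write $K$ for the function field of $X$ and $\Ecal_K$ for the generic fiber of a vector bundle $\Ecal$.

\begin{theorem}[{\cite[Chapters 5, 6, and 8]{FF}}]\label{FF facts}
The scheme $X$ is a separated integral regular noetherian scheme of dimension $1$ covered by two affine open subsets. Its closed points have algebraically closed residue fields, and giving each of them degree $1$ induces an isomorphism $\mathrm{Pic}(X) \cong \Z$. For each $\lambda \in \Q$ there is a unique stable bundle $\Ocal(\lambda)$ of slope $\lambda$, and the following statements hold:
\begin{enumerate}[label=(\arabic*)]
\item Every vector bundle on $X$ is a direct sum of bundles $\Ocal(\lambda)$.
\smallskip
\item Duals and tensor products of semistable bundles are semistable.
\smallskip
\item $H^0(X, \Ocal(\lambda))$ is zero for $\lambda < 0$, equal to $\Q_p$ for $\lambda = 0$, and infinite dimensional over $\Q_p$ for $\lambda > 0$. The bundle $\Ocal(\lambda)$ is globally generated for $\lambda \geq 0$.
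\smallskip
\item $H^1(X, \Ocal(\lambda))$ is nonzero exactly for $\lambda < 0$.
\smallskip
\item The rank of $\Ocal(\lambda)$ is the denominator of $\lambda$. The algebras $\End(\Ocal(\lambda))$ are exactly the central division algebras of finite dimension over $\Q_p$.
\end{enumerate}
\end{theorem}

We denote by $\HN(\Ecal)$ the concave Harder-Narasimhan (HN) polygon of $\Ecal$ and by $\mumax(\Ecal)$ its largest slope. By Theorem \ref{FF facts}, the HN filtration splits and semistable bundles of slope $0$ are trivial. Exterior powers of a semistable bundle are semistable, being direct summands of tensor powers. Hence $\mumax(\wedge^a \Ecal)$ is the height of $\HN(\Ecal)$ at $a$. Moreover, for semistable $\Ecal$ we have
\begin{equation}\label{End trivial}
\sEnd(\Ecal) = \End(\Ecal) \otimes_{\Q_p} \Ocal_X.
\end{equation}

\begin{lemma}\label{detection}
Let $\psi : \Vcal \to \Wcal$ be a nonzero map of vector bundles on $X$.
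\begin{enumerate}[label=(\arabic*)]
\item If all slopes of $\Wcal$ are negative, then $H^1(\psi)$ is nonzero.
\smallskip
\item If all slopes of $\Vcal$ are positive, then the image of $H^0(\psi)$ is infinite dimensional over $\Q_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may compose $\psi$ with a projection and assume $\Wcal = \Ocal(\lambda)$ with $\lambda < 0$. Let $\delta_1, \dots, \delta_m$ be a basis of $\End(\Wcal)$. By \eqref{End trivial}, the map $\sum \delta_j\psi : \Vcal^{\oplus m} \to \Wcal$ is surjective at the generic point. It is then surjective on $H^1$, since $H^1$ of a torsion sheaf and $H^2$ of a coherent sheaf vanish. As $H^1(X, \Wcal)$ is nonzero, so is $H^1(\psi)$.

For (2), we may restrict $\psi$ to a summand and assume $\Vcal = \Ocal(\lambda)$ with $\lambda > 0$. If $\delta_1, \dots, \delta_m$ is a basis of $\End(\Vcal)$, then $(\psi\delta_j)_j : \Vcal \to \Wcal^{\oplus m}$ is injective by \eqref{End trivial}. Thus the infinite dimensional space $H^0(X, \Vcal)$ embeds into a sum of $m$ copies of the image of $H^0(\psi)$.
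\end{proof}

\begin{remark}
Lemma \ref{detection} is the point where our argument departs from the theory of complex curves, on which a stable bundle has only scalar endomorphisms.
\end{remark}

\begin{defn}
Let $Y$ be a cover of $X$, and let $\Vcal$ be a nonzero vector bundle on $Y$.
\begin{enumerate}[label=(\arabic*)]
\item We set $\deg(\Vcal) := \deg(\pi_{Y*}\Vcal) - \rk(\Vcal)\deg(\pi_{Y*}\Ocal_Y)$ and $\mu(\Vcal) := \deg(\Vcal)/\rk(\Vcal)$.
\smallskip
\item We say that $\Vcal$ is \emph{semistable} (resp.\ \emph{stable}) if $\mu(\Wcal) \leq \mu(\Vcal)$ (resp.\ $\mu(\Wcal) < \mu(\Vcal)$) for all nonzero proper subbundles $\Wcal$.
\end{enumerate}
\end{defn}

Since the residue fields at closed points are algebraically closed, this is the usual degree for which every closed point of $Y$ counts once. In particular, $Y$ has vector bundles of every positive rank and every degree. By definition we have
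\begin{equation}\label{slope of pushforward}
\mu(\pi_{Y*}\Vcal) = \frac{\mu(\Vcal) + \deg(\pi_{Y*}\Ocal_Y)}{\deg(\pi_Y)}.
\end{equation}
Each element of the domain $H^0(Y, \Ocal_Y)$ satisfies its characteristic polynomial on $\pi_{Y*}\Ocal_Y$, which has coefficients in $\Q_p$ and degree $\deg(\pi_Y)$. Hence $H^0(Y, \Ocal_Y)$ is a finite field extension of $\Q_p$.

\begin{remark}
By \cite[Th\'eor\`eme 8.6.1]{FF}, an unramified cover is of the form $X \otimes_{\Q_p} L$ for a finite extension $L$ of $\Q_p$. This is the Fargues-Fontaine curve over $L$, on which a semistable bundle is stable exactly when its rank and degree are coprime. Our proofs do not use this fact.
\end{remark}

We now fix two closed annuli in $\mathcal{Y}$ which embed into $\mathcal{X}$ and whose images $U_1$ and $U_2$ cover $\mathcal{X}$. Their intersection $U := U_1 \cap U_2$ is an affinoid with two components. The rings of functions on $U_1$, $U_2$, and $U$ are $\Q_p$-Banach algebras.

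\begin{theorem}[{\cite[\S 2.7 and \S 8.7]{KL}, \cite[Proposition II.2.7]{FS}}]\label{GAGA}
Pullback along the natural map $\mathcal{X} \to X$ is an exact tensor equivalence on vector bundles and preserves their cohomology. On each of $U_1$, $U_2$, and $U$, vector bundles correspond to finite projective modules and have no higher cohomology.
\end{theorem}

The cohomology of a vector bundle $\Vcal$ on $X$ is therefore computed by the continuous map of $\Q_p$-Banach spaces
\[ d_\Vcal : \Vcal(U_1) \oplus \Vcal(U_2) \longrightarrow \Vcal(U), \qquad (v_1, v_2) \longmapsto v_1 - v_2. \]

\subsection{Banach spaces}$ $

We use the open mapping theorem and the Hahn-Banach theorem over $\Q_p$, for which we refer to \cite[\S 8 and \S 9]{Schneider}. The letter $\eps$ always denotes a parameter in $\Q_p$ tending to $0$.

\begin{lemma}\label{closed image}
If $\Vcal$ is a vector bundle on $X$ with $\mumax(\Vcal) \leq 0$, then $d_\Vcal$ has finite dimensional kernel and closed image.
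\end{lemma}

\begin{proof}
As $\Vcal^\vee$ is globally generated, $\Vcal$ is a subbundle of a trivial bundle $\Wcal$. On each affinoid it is a direct summand, so the source and target of $d_\Vcal$ are closed subspaces of those of $d_\Wcal$. By Theorem \ref{FF facts}, the map $d_\Wcal$ is surjective with finite dimensional kernel. Such a map takes closed subspaces to closed subspaces, because it is open and the sum of a closed subspace and a finite dimensional one is closed.
\end{proof}

\begin{lemma}\label{perturbation}
Let $d : V \to W$ be a continuous linear map of $\Q_p$-Banach spaces with finite dimensional kernel $N$ and closed image. Fix a continuous projection $\pr : V \to N$.
\begin{enumerate}[label=(\arabic*)]
\item There is a constant $c > 0$ such that for every $d'$ with $\|d' - d\| < c$ we have
\[ c\,\|x - \pr(x)\| \leq \|d' - d\| \cdot \|\pr(x)\| \qquad \text{for all } x \in \ker(d'). \]
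In particular, $\pr$ is injective on $\ker(d')$.
\smallskip
\item Suppose that $d_\eps = d + \eps\dot{d} + o(\eps)$ satisfies $\dim\ker(d_\eps) = \dim N$ for all small $\eps$. For $x \in N$, the unique $x_\eps \in \ker(d_\eps)$ with $\pr(x_\eps) = x$ has the form $x + \eps\dot{x} + o(\eps)$ with $d(\dot{x}) = -\dot{d}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $d$ restricts to a topological isomorphism from $\ker(\pr)$ onto a closed subspace of $W$. Take $c > 0$ with $\|d(y)\| \geq c\|y\|$ on $\ker(\pr)$. By the ultrametric inequality, the same bound holds for any $d'$ with $\|d' - d\| < c$. For $x \in \ker(d')$ we have $d'(x - \pr(x)) = -(d' - d)(\pr(x))$, which proves (1).

In (2), the element $y_\eps := x_\eps - x$ tends to $0$ by (1). Hence
\[ d(y_\eps/\eps) = -\frac{d_\eps - d}{\eps}(x + y_\eps) \]
tends to $-\dot{d}(x)$. Since $y_\eps/\eps$ lies in $\ker(\pr)$, it converges to an element $\dot{x}$ with $d(\dot{x}) = -\dot{d}(x)$.
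\end{proof}

\begin{defn}
Let $R$ be a finite dimensional $\Q_p$-vector space and $V$ a $\Q_p$-Banach space. A \emph{minimal expression} of $\alpha \in R \otimes V$ is an expression $\alpha = \sum_{j=1}^m \rho_j \otimes b_j$ in which the $\rho_j$ and the $b_j$ are both linearly independent. We call $m$ the \emph{tensor rank} of $\alpha$, and the span of the $\rho_j$ its \emph{coefficient space}. Both depend only on $\alpha$.
\end{defn}

\begin{lemma}\label{tensor rank}
Let $\alpha = \sum_{j=1}^m \rho_j \otimes b_j$ be a minimal expression, with coefficient space $\cfrak$, and let $V_0$ be the span of the $b_j$.
\begin{enumerate}[label=(\arabic*)]
\item Every element of $R \otimes V$ sufficiently close to $\alpha$ has tensor rank at least $m$.
\smallskip
\item If $\alpha_\eps = \alpha + \eps\dot{\alpha} + o(\eps)$ has tensor rank $m$ for all small $\eps$, then $\dot{\alpha} \in \cfrak \otimes V + R \otimes V_0$.
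\end{enumerate}
\end{lemma}

\begin{proof}
Contraction with a linear form on $V$ takes a tensor into its coefficient space. Choose continuous linear forms $\ell_1, \dots, \ell_m$ dual to the $b_j$. The contractions $\ell_j(\alpha) = \rho_j$ are linearly independent, and this persists near $\alpha$, which proves (1).

For (2), let $\ell$ be a continuous linear form vanishing on $V_0$. The $m + 1$ vectors $\ell_1(\alpha_\eps), \dots, \ell_m(\alpha_\eps)$ and $\ell(\alpha_\eps)/\eps$ are linearly dependent, and hence so are their limits $\rho_1, \dots, \rho_m$ and $\ell(\dot{\alpha})$. Thus $\ell(\dot{\alpha})$ lies in $\cfrak$. As such forms separate the points of $V/V_0$, the image of $\dot{\alpha}$ in $(R/\cfrak) \otimes (V/V_0)$ is zero.
\end{proof}

\section{Stable vector bundles arising from direct images}

\subsection{Families of reglued bundles}$ $

We first study how the HN filtration of a bundle on $X$ responds to a change of gluing. By an \emph{algebra bundle} we mean an associative unital $\Ocal_X$-algebra which is a vector bundle.

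\begin{defn}
Let $\Ecal$ be a vector bundle on $X$.
\begin{enumerate}[label=(\arabic*)]
\item For an automorphism $\gamma$ of $\Ecal|_U$, we write $\Ecal_\gamma$ for the vector bundle whose local sections are the pairs $(e_1, e_2)$ of sections of $\Ecal|_{U_1}$ and $\Ecal|_{U_2}$ with $e_1 = \gamma e_2$ on $U$. We regard it as a bundle on $X$ by Theorem \ref{GAGA}.
\smallskip
\item For an algebra bundle $\Bcal$ acting on $\Ecal$ and an element $\gamma \in \Bcal(U)^\times$, we write $\Bcal_\gamma$ for the algebra bundle obtained by regluing $\Bcal$ through conjugation by $\gamma$. It acts on $\Ecal_\gamma$.
\end{enumerate}
\end{defn}

Using the component $e_1$, we identify $\Ecal_\gamma|_U$ with $\Ecal|_U$ and $\Bcal_\gamma(U)$ with $\Bcal(U)$. We then have $(\Ecal_\gamma)_{\gamma'} = \Ecal_{\gamma'\gamma}$. To study the family near a point $\gamma$, we may thus always assume $\gamma = 1$.

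\begin{prop}\label{first order}
Let $\Ecal$ be a vector bundle on $X$.
\begin{enumerate}[label=(\arabic*)]
\item For $\gamma$ sufficiently close to $1$, the polygon $\HN(\Ecal_\gamma)$ lies on or below $\HN(\Ecal)$ and has the same endpoints.
\smallskip
\item Let $w \in \sEnd(\Ecal)(U)$ satisfy $\HN(\Ecal_{1 + \eps w}) = \HN(\Ecal)$ for all small $\eps$. For every step $\Fcal$ of the HN filtration of $\Ecal$, the class induced by $w$ in $H^1(X, \sHom(\Fcal, \Ecal/\Fcal))$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\lambda := \mumax(\Ecal)$. The space $\Hom(\Ocal(\lambda), \Ecal_\gamma)$ is the kernel of the map $(v_1, v_2) \mapsto v_1 - \gamma v_2$, which is close to $d_{\Ocal(\lambda)^\vee \otimes \Ecal}$ when $\gamma$ is close to $1$. By Lemma \ref{closed image} and Lemma \ref{perturbation} this kernel is finite dimensional, so Theorem \ref{FF facts} gives $\mumax(\Ecal_\gamma) \leq \mumax(\Ecal)$. Applying this to the exterior powers of $\Ecal$ and to $\det(\Ecal)^\vee$, we obtain (1).

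For (2), put $a := \rk(\Fcal)$ and $\Wcal := \det(\Fcal)^\vee \otimes \wedge^a\Ecal$. We may assume $0 < a < \rk(\Ecal)$. Since $\HN(\Ecal)$ has a vertex at $a$, the bundle $\Wcal$ is the direct sum of $\Ocal_X$ and a bundle with negative slopes. Thus $H^0(X, \Wcal)$ is the line spanned by the section $x$ which comes from the inclusion of $\Fcal$. By hypothesis, the space of global sections of $\det(\Fcal)^\vee \otimes \wedge^a\Ecal_{1 + \eps w}$ is a line as well. It is the kernel of
\[ (v_1, v_2) \longmapsto v_1 - \wedge^a(1 + \eps w)v_2, \]
whose derivative at $\eps = 0$ is $(v_1, v_2) \mapsto -w \cdot v_2$ with $w$ acting as a derivation. Lemma \ref{closed image} and Lemma \ref{perturbation} show that $w \cdot x$ lies in the image of $d_\Wcal$.

Now choose a splitting $\Ecal = \Fcal \oplus \Qcal$. It gives a direct summand
\[ \det(\Fcal)^\vee \otimes \wedge^{a-1}\Fcal \otimes \Qcal \cong \sHom(\Fcal, \Qcal) \]
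of $\Wcal$. The component of $w \cdot x$ in this summand is the map $\Fcal|_U \to \Qcal|_U$ induced by $w$, which is therefore a coboundary.
\end{proof}

\begin{remark}
Statement (1) is a variant of the semicontinuity theorem of Kedlaya-Liu \cite[Theorem 7.4.5]{KL}, with a Banach space of gluing data in place of a perfectoid base.
\end{remark}

\begin{theorem}\label{generic HN}
Let $\Bcal$ be an algebra bundle acting on a vector bundle $\Ecal$ on $X$. For every $\gamma$ in a dense open subset of $\Bcal(U)^\times$, the HN filtration of $\Ecal_\gamma$ is stable under $\Bcal_\gamma$.
\end{theorem}

\begin{proof}
Consider the open set of points near which the function $\gamma \mapsto \HN(\Ecal_\gamma)$ is constant. Only finitely many HN polygons lie below a given one with the same endpoints. Hence every nonempty open subset of $\Bcal(U)^\times$ contains a point whose polygon is minimal among those attained on the subset. By Proposition \ref{first order}, the function is constant near such a point. Our open set is therefore dense.

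Take a point in this set, which we may assume to be $1$, and a step $\Fcal$ of the HN filtration of $\Ecal$. The action of $\Bcal$ gives a map
\[ \psi : \Bcal \longrightarrow \sHom(\Fcal, \Ecal/\Fcal). \]
Each class in $H^1(X, \Bcal)$ is represented by some $w \in \Bcal(U)$, so Proposition \ref{first order} yields $H^1(\psi) = 0$. All slopes of the target are negative. Hence $\psi$ is zero by Lemma \ref{detection}, which means that $\Fcal$ is stable under $\Bcal$.
\end{proof}

\subsection{Main theorem}$ $

Throughout this subsection, we fix a morphism $h : Z \to Y$ of covers of $X$ and a vector bundle $\Vcal$ of rank $r \geq 1$ on $Z$. We set
\[ \Ecal := \pi_{Z*}\Vcal, \qquad \Bcal := \pi_{Z*}\sEnd(\Vcal), \qquad \Gamma(\Vcal) := \Bcal(U)^\times. \]
The algebra $\Bcal$ is the centralizer of $\pi_{Z*}\Ocal_Z$ in $\sEnd(\Ecal)$, and in particular is a subbundle. For $\gamma \in \Gamma(\Vcal)$, the action of $\pi_{Z*}\Ocal_Z$ commutes with $\gamma$ and so passes to $\Ecal_\gamma$. We thus have $\Ecal_\gamma = \pi_{Z*}\Vcal_\gamma$ for a vector bundle $\Vcal_\gamma$ of rank $r$ on $Z$. The subbundle $\Bcal_\gamma$ of $\sEnd(\Ecal_\gamma)$ is contained in $\pi_{Z*}\sEnd(\Vcal_\gamma)$ and has the same rank, so the two are equal. In particular, $\Bcal(U)$ surjects onto $H^1(X, \Bcal_\gamma) = \Ext^1(\Vcal_\gamma, \Vcal_\gamma)$, as claimed in the introduction.

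\begin{prop}\label{semistability}
The set $\Gamma^{\mathrm{ss}}$ of all $\gamma \in \Gamma(\Vcal)$ for which $\Ecal_\gamma$ is semistable is open and dense. For $\gamma \in \Gamma^{\mathrm{ss}}$, the bundle $h_*\Vcal_\gamma$ is semistable.
\end{prop}

\begin{proof}
Openness follows from Proposition \ref{first order}. The generic fiber of $\Ecal_\gamma$ is a simple module over the generic fiber of $\Bcal_\gamma$, so density follows from Theorem \ref{generic HN}. By \eqref{slope of pushforward}, a subbundle of $h_*\Vcal_\gamma$ of larger slope would push forward to a subbundle of $\Ecal_\gamma$ of larger slope.
\end{proof}

Choose a generator $y$ of the function field $K(Y)$ over $K$. Choose also an integer $k \geq 1$ and a nonzero $t \in B_k$ such that $\alpha := ty$ is a global section of $(\pi_{Y*}\Ocal_Y)(k)$. For $\gamma \in \Gamma^{\mathrm{ss}}$, multiplication by $\alpha$ defines by \eqref{End trivial} an element
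\[ \alpha_\gamma \in H^0(X, \sEnd(\Ecal_\gamma)(k)) = \End(\Ecal_\gamma) \otimes_{\Q_p} B_k. \]
We write $\cfrak_\gamma \subset \End(\Ecal_\gamma)$ for its coefficient space.

\begin{prop}\label{normalizer}
For every $\gamma$ in a dense open subset of $\Gamma^{\mathrm{ss}}$, we have
\[ \big[(\Bcal_\gamma)_K,\ \cfrak_\gamma \otimes_{\Q_p} K\big] \subset \cfrak_\gamma \otimes_{\Q_p} K. \]
\end{prop}

\begin{proof}
Take a point of $\Gamma^{\mathrm{ss}}$, which we may assume to be $1$. Write $R := \End(\Ecal)$, and write $\alpha$ and $\cfrak$ for $\alpha_1$ and $\cfrak_1$. For $\gamma$ close to $1$ we have $\Ecal_\gamma \simeq \Ecal$ by Proposition \ref{first order}. Hence the space
\[ \Hom(\Ecal, \Ecal_\gamma) = \{ (\iota_1, \iota_2) \in \sEnd(\Ecal)(U_1) \oplus \sEnd(\Ecal)(U_2) : \iota_1 = \gamma\iota_2 \text{ on } U \} \]
has the same dimension as $R$. By Lemma \ref{perturbation}, the identity of $\Ecal$ lifts to an element $\iota = (\iota_1, \iota_2)$ of this space which tends to $(1, 1)$ as $\gamma$ tends to $1$. For $\gamma$ close to $1$, the map $\iota$ is thus an isomorphism. The tensor
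\[ \alpha'_\gamma := \iota^{-1}\alpha_\gamma\iota \in R \otimes B_k \]
has tensor rank $\dim\cfrak_\gamma$, and it tends to $\alpha$ because its restriction to $U_i$ is $\iota_i^{-1}\alpha\iota_i$. Lemma \ref{tensor rank} now shows that $\gamma \mapsto \dim\cfrak_\gamma$ is lower semicontinuous on $\Gamma^{\mathrm{ss}}$. Being bounded, this function is locally constant on a dense open subset. We prove the assertion on this subset, and so assume from now on that $\dim\cfrak_\gamma$ is constant near $1$.

Let $\alpha = \sum \rho_j \otimes b_j$ be a minimal expression, and let $V_0 \subset B_k$ be the span of the $b_j$. Put $\Ncal := \sEnd(\Ecal)/\Bcal$. Since $\alpha$ commutes with $\Bcal$, the commutator with $\alpha$ gives a map $\Ncal \to R \otimes \Ocal(k)$. We claim that the composite
\[ \psi : \Ncal \xrightarrow{\ [\alpha, -]\ } R \otimes \Ocal(k) \longrightarrow (R/\cfrak) \otimes \Ocal(k) \]
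sends $H^0(X, \Ncal)$ into the finite dimensional space $(R/\cfrak) \otimes V_0$.

To see this, take $\nu \in H^0(X, \Ncal)$ and lift it to sections $\nu_i \in \sEnd(\Ecal)(U_i)$. The difference $w := \nu_1 - \nu_2$ lies in $\Bcal(U)$. For $\gamma = 1 + \eps w$, Lemma \ref{perturbation} gives $\iota_i = 1 + \eps\xi_i + o(\eps)$ with $\xi_1 - \xi_2 = w$. The sections $\xi_i - \nu_i$ therefore glue to an element $\rho \in R$, and we find
\[ \alpha'_{1 + \eps w} = \alpha + \eps\big([\alpha, \nu] + [\alpha, \rho]\big) + o(\eps). \]
By Lemma \ref{tensor rank}, the coefficient of $\eps$ lies in $\cfrak \otimes B_k + R \otimes V_0$. As $[\alpha, \rho]$ lies in $R \otimes V_0$, the claim follows.

The bundle $\Ncal$ is a quotient of the trivial bundle $R \otimes \Ocal_X$, so its slopes are nonnegative. Let $\Pcal \subset \Ncal$ be the part of positive slopes. By the claim and Lemma \ref{detection}, the map $\psi$ vanishes on $\Pcal$. Since $\Ncal/\Pcal$ is trivial, the kernel of $R \otimes \Ocal_X \to \Ncal/\Pcal$ has the form $\gfrak \otimes \Ocal_X$ for a subspace $\gfrak \subset R$, and it contains $\Bcal$. For $\rho \in \gfrak$, the vanishing of $\psi$ on $\Pcal$ gives
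\[ \sum_j [\rho_j, \rho] \otimes b_j = [\alpha, \rho] \in \cfrak \otimes B_k. \]
The $b_j$ are linearly independent, so we get $[\cfrak, \gfrak] \subset \cfrak$. The assertion now follows from the inclusion $\Bcal_K \subset \gfrak \otimes K$.
\end{proof}

\begin{lemma}\label{linear algebra}
Let $\mathfrak{h}$ be a $K$-subspace of $\End_K(\Ecal_K)$ with $[\Bcal_K, \mathfrak{h}] \subset \mathfrak{h}$. If $\mathfrak{h}$ preserves a nonzero proper $K$-subspace $F$ of $\Ecal_K$, then $\mathfrak{h}$ is contained in $\Bcal_K$.
\end{lemma}

\begin{proof}
Over an algebraic closure $\Kbar$ of $K$ we have decompositions
\[ \Ecal_\Kbar = \bigoplus_z V_z \qquad \text{and} \qquad \Bcal_\Kbar = \bigoplus_z \End(V_z), \]
where $z$ runs over the $K$-embeddings of $K(Z)$ into $\Kbar$. The Galois group of $\Kbar/K$ permutes the $V_z$ transitively. As a representation of the Lie algebra $\Bcal_\Kbar$, the space $\End(\Ecal_\Kbar)$ is the direct sum of $\Bcal_\Kbar$ and the irreducible representations $\Hom(V_z, V_{z'})$ with $z \neq z'$. The center of $\Bcal_\Kbar$ acts trivially on the first summand, and by pairwise distinct nonzero characters on the others.

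Suppose that $\mathfrak{h}$ is not contained in $\Bcal_K$. Then $\mathfrak{h}_\Kbar$ contains $\Hom(V_z, V_{z'})$ for some $z \neq z'$. The subspace $F_\Kbar$ is nonzero and Galois stable, so its projection to $V_z$ is nonzero. Hence it contains $V_{z'}$, and by Galois stability it is all of $\Ecal_\Kbar$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main theorem}
For every $\gamma$ in a dense open subset of $\Gamma(\Vcal)$, the bundle $h_*\Vcal_\gamma$ is semistable, and it is stable if $Y$ is ramified over $X$.
\end{theorem}

\begin{proof}
By Proposition \ref{semistability}, the set given by Proposition \ref{normalizer} is open and dense in $\Gamma(\Vcal)$, and $h_*\Vcal_\gamma$ is semistable at each of its points. Take such a point, which we may assume to be $1$, and suppose that $h_*\Vcal$ is not stable. We must show that $Y$ is unramified.

Let $\Wcal$ be a nonzero proper subbundle of $h_*\Vcal$ of the same slope. By \eqref{slope of pushforward}, the subbundle $\Fcal := \pi_{Y*}\Wcal$ of $\Ecal$ has slope $\mu(\Ecal)$. Then $\Fcal$ and $\Ecal/\Fcal$ are semistable of the same slope, so $\sHom(\Fcal, \Ecal/\Fcal)$ is trivial. Let $\alpha = \sum \rho_j \otimes b_j$ be a minimal expression in $\End(\Ecal) \otimes B_k$, with coefficient space $\cfrak$. Since $\Wcal$ is an $\Ocal_Y$-submodule, $\alpha$ has zero image in
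\[ H^0(X, \sHom(\Fcal, \Ecal/\Fcal)(k)) = \Hom(\Fcal, \Ecal/\Fcal) \otimes_{\Q_p} B_k. \]
By linear independence of the $b_j$, each $\rho_j$ preserves $\Fcal$.

Proposition \ref{normalizer} allows us to apply Lemma \ref{linear algebra} to $\cfrak \otimes K$ and $\Fcal_K$. We conclude that each $\rho_j$ is $\Ocal_Z$-linear, and so is a global endomorphism of $\Vcal$. Its trace over $\Ocal_Z$ thus lies in the finite extension $L := H^0(Z, \Ocal_Z)$ of $\Q_p$. On the generic fiber of $\Vcal$ we have $y \cdot \mathrm{id} = \sum (b_j/t)\rho_j$, where $b_j/t \in K$. Taking traces over $K(Z)$, we obtain
\[ ry = \sum_j \frac{b_j}{t}\tr(\rho_j) \in KL. \]
Hence $K(Y) = K(y)$ is contained in $KL$. The latter is the function field of a component of the finite \'etale $X$-scheme $X \otimes_{\Q_p} L$, so $Y$ is unramified over $X$.
\end{proof}

For $\gamma$ close to $1$, the bundle $\Vcal_\gamma$ has the same rank and degree as $\Vcal$ by Proposition \ref{first order}. This gives the last assertion of Theorem \ref{intro main} and completes its proof.

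\subsection{Characteristic polynomials}$ $

Fix an integer $k \geq 1$. A \emph{Higgs field} on a vector bundle $\Gcal$ on $X$ is a map $\theta : \Gcal \to \Gcal(k)$. Let
\[ \chi = T^n + a_1T^{n-1} + \cdots + a_n \qquad \text{with } a_i \in B_{ik}. \]
After trivializing $\Ocal(k)$ at the generic point, we factor $\chi = \prod_{i=1}^s \chi_i^{e_i}$ into powers of distinct monic irreducible polynomials over $K$. As $X$ is normal, the $j$-th coefficient of each $\chi_i$ again lies in $B_{jk}$. Put $n_i := \deg(\chi_i)$ and $I := \{1, \dots, s\}$. For $S \subset I$ with complement $S'$, we write $\chi_S := \prod_{i \in S}\chi_i$ and $n_S := \deg(\chi_S)$.

\begin{lemma}\label{balanced}
For every integer $d$, there is a vector bundle $\Gcal$ of rank $n$ and degree $d$ with a Higgs field $\theta$ that has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\theta$ has characteristic polynomial $\chi$ and satisfies $\chi_I(\theta) = 0$.
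\smallskip
\item For each nonempty $S \subset I$, the subbundle $\Gcal_S := \ker\chi_S(\theta)$ has slope at most $d/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the spectral construction of \cite{BNR}, carried out over $X$ in \cite{Fong}. Let $\mathcal{A}_S$ be the quotient of $\mathrm{Sym}(\Ocal(-k))$ by the ideal defined by $\chi_S$. As a vector bundle it is $\bigoplus_{0 \leq j < n_S}\Ocal(-jk)$, and multiplication by $T$ is a Higgs field on it with characteristic polynomial $\chi_S$. The kernel of $\chi_S(T)$ on $\mathcal{A}_I$ is the ideal defined by $\chi_{S'}$. It is isomorphic to $\mathcal{A}_S(-kn_{S'})$ and has degree
\[ -\frac{k}{2}n_S(n_S - 1) - kn_Sn_{S'} = -\frac{k}{2}n_S(n_I - 1) - \frac{k}{2}n_Sn_{S'}. \]
Hence $\Gcal := \mathcal{A}_I \oplus \bigoplus_i \mathcal{A}_{\{i\}}^{\oplus(e_i - 1)}$ satisfies (i), and there are rational numbers $c_i$ with
\begin{equation}\label{degrees}
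\deg(\Gcal_S) = \sum_{i \in S}c_i - \frac{k}{2}n_Sn_{S'} \qquad \text{for all } S \subset I.
\end{equation}

Choose a closed point at which $\chi_I$ has distinct roots. Its residue field is algebraically closed, so by Hensel's lemma the completed stalk of $\Gcal$ there is the direct sum of the eigenmodules of $\theta$. We may replace an eigenmodule belonging to a root of $\chi_i$ by any other lattice in its generic fiber. This preserves (i) and \eqref{degrees}, except that $c_i$ changes by an arbitrary prescribed integer. As $\sum c_i = \deg(\Gcal)$ is an integer, we can arrange $\sum c_i = d$.

The numbers $\delta_i := c_i - e_in_id/n$ then have sum $0$. Among all choices, take one that minimizes $\sum\delta_i^2$. We have $\delta_i - \delta_j \leq 1$ for all $i$ and $j$, since otherwise moving one unit from $c_i$ to $c_j$ would decrease this sum. For a nonempty proper subset $S$ of $I$ we necessarily have $s \geq 2$, and therefore
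\[ \sum_{i \in S}\delta_i = \frac{1}{s}\sum_{i \in S,\ j \in S'}(\delta_i - \delta_j) \leq \frac{|S| \cdot |S'|}{2} \leq \frac{k}{2}n_Sn_{S'}. \]
Since $\Gcal_S$ has rank $\sum_{i \in S}e_in_i$, this inequality and \eqref{degrees} give (ii).
\end{proof}

\begin{theorem}\label{hitchin}
Every semistable vector bundle $\Ecal$ of rank $n$ on $X$ admits a Higgs field with characteristic polynomial $\chi$.
\end{theorem}

\begin{proof}
Take $\Gcal$ and $\theta$ as in Lemma \ref{balanced} with $d = \deg(\Ecal)$, and let $\Bcal \subset \sEnd(\Gcal)$ be the centralizer of $\theta$. For $\gamma \in \Bcal(U)^\times$, the field $\theta$ induces a Higgs field $\theta_\gamma$ on $\Gcal_\gamma$, which has characteristic polynomial $\chi$ and is annihilated by $\chi_I$. Its centralizer at the generic point is thus $\prod_i M_{e_i}(K[T]/\chi_i)$. This algebra contains $(\Bcal_\gamma)_K$ and has the same dimension, so the two are equal. It follows that the only subbundles of $\Gcal_\gamma$ stable under $\Bcal_\gamma$ are the bundles $\ker\chi_S(\theta_\gamma) = (\Gcal_S)_\gamma$.

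For $\gamma$ close to $1$, Proposition \ref{first order} gives $\deg((\Gcal_S)_\gamma) = \deg(\Gcal_S)$ for all $S$. Then $\Gcal_\gamma$ has degree $d$, and no subbundle stable under $\Bcal_\gamma$ has slope greater than $d/n$. By Theorem \ref{generic HN}, we can choose such a $\gamma$ for which the HN filtration of $\Gcal_\gamma$ is stable under $\Bcal_\gamma$. The bundle $\Gcal_\gamma$ is then semistable, and hence isomorphic to $\Ecal$ by Theorem \ref{FF facts}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro hitchin}]
By Theorem \ref{FF facts}, we have $A \simeq \End(\Ecal)$ for a semistable bundle $\Ecal = \Ocal(\lambda)^{\oplus m}$. By \eqref{End trivial}, this bundle has rank $n$ and its Higgs fields are the elements of $A \otimes B_k$. Under this identification the characteristic polynomial is the reduced characteristic polynomial, so the assertion follows from Theorem \ref{hitchin}.
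\end{proof}

\begin{thebibliography}{CLV26}

\bibitem[Bea00]{Beauville}
A.~Beauville, \emph{On the stability of the direct image of a generic vector bundle}, preprint (2000).

\bibitem[BNR89]{BNR}
A.~Beauville, M.~S. Narasimhan, and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem[CLV24]{CLV}
I.~Coskun, E.~Larson, and I.~Vogt, \emph{Generic Beauville's conjecture}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[CLV26]{CLVsurvey}
I.~Coskun, E.~Larson, and I.~Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem[FF18]{FF}
L.~Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[FS21]{FS}
L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

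\bibitem[Fon26]{Fong}
H.~L. Fong, \emph{Higgs bundles on the Fargues-Fontaine curve}, arXiv:2606.06092.

\bibitem[GM75]{GM}
H.~Grauert and G.~M\"ulich, \emph{Vektorb\"undel vom Rang $2$ \"uber dem $n$-dimensionalen komplex-projektiven Raum}, Manuscripta Math. \textbf{16} (1975), 75--100.

\bibitem[KL15]{KL}
K.~S. Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[MP07]{MP}
V.~B. Mehta and C.~Pauly, \emph{Semistability of Frobenius direct images over curves}, Bull. Soc. Math. France \textbf{135} (2007), 105--117.

\bibitem[Sch02]{Schneider}
P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer Monographs in Mathematics, Springer, 2002.

\bibitem[Sun08]{Sun}
X.~Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008), 427--447.

\end{thebibliography}

\end{document}
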